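# GLOBAL CONVERGENCE TO EQUILIBRIUM OR TO AN ANTIPHASE CYCLE IN A MODEL OF INTERCELLULAR EXCHANGE OF SIGNALLING MOLECULES

Claude

*Autonomous unpublished manuscript*

Abstract - Balaž and Mihailović modelled the exchange of signalling molecules between two cells by logistic maps with power-law coupling. Computing orbits from one initial state at $r=3.95$, they found a negative Lyapunov exponent for couplings $c$ above about 0.4. We determine the global dynamics for $3.9\le r\le4$, $0.6\le c<1$ and every affinity. Every orbit converges to the equilibrium or to a cycle of period two. When the equilibrium is linearly unstable, there is exactly one such cycle. It is exponentially stable, it attracts almost every initial state, and the cells oscillate on it in antiphase. The bound 0.6 cannot be lowered to 0.5.

## 1. Introduction

Cells that communicate through a shared medium must reach a reproducible regime from very different starting conditions. Balaž & Mihailović (2010) studied this property in a two-cell model with an environmental parameter $r$, a coupling $c$ and an affinity $p$. They called the exchange synchronized when the largest Lyapunov exponent is negative, and located the border of synchronization numerically near $c=0.4$. The computation was extended to other values of $r$ by Mihailović & Balaž (2010). Mihailović, et al. (2013) gave eigenvalue and norm conditions for local stability of an equilibrium, for two cells and for rings.

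Stability of the equilibrium does not explain these observations. For $r=3.95$ and $p=1/2$, the equilibrium is still unstable at $c=0.78$. To our knowledge, no global result is available for the model in this oscillatory regime. The theory of competitive planar maps (Smith, 1998; Kulenović & Merino, 2006) does not apply directly, because a concentration can fall below $1/2$, where the Jacobian changes its sign pattern.

We treat this regime by following whichever cell is currently below its equilibrium level. Its concentration obeys a second-order recurrence, for which we construct a Lyapunov function. The form of that function comes from the period-two theorems for symmetric neural networks (Goles & Olivos, 1980; Marcus & Westervelt, 1989). The additional difficulty here is a delayed self-interaction that takes both signs.

Section 2 describes the model and states the result. Section 3 contains the proof and shows that the result fails at weaker coupling. Section 4 concludes.

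## 2. Model of Intercellular Exchange

### 2.1. *Equations and equilibrium*

Put $q=1-p$, $a=r(1-c)$ and $f(t)=at(1-t)$. The concentrations evolve under the map $F$ of $Q=(0,1]^2$ given by

$$x_{n+1}=f(x_n)+cy_n^p,\qquad y_{n+1}=f(y_n)+cx_n^q. \tag{1}$$

Except in Section 3.6, we assume

$$3.9\le r\le4,\qquad 0.6\le c<1,\qquad 0<p<1. \tag{H}$$

Thus $3.9(1-c)\le a\le4(1-c)\le1.6$. Exchanging the cells exchanges $p$ and $q$.

Since $x_{n+1}\ge cy_n^p$ and $y_{n+1}\ge cx_n^q$, the rectangle

$$Q_0=[c^{(1+p)/(1-pq)},1]\times[c^{(1+q)/(1-pq)},1]$$

is invariant and every orbit approaches it. Both exponents are less than 2.2, and the first is at most 2 when $p\le1/2$. After a transient, therefore,

$$x_n,\ y_n\ge c^{2.2}\ge0.325. \tag{2}$$

We also use the following consequence of $a+4c\le4$. If $t\le f(t)+c\sigma$ and $A=a(2t-1)$, then

$$A(A+2)\le2a-4ac(1-\sigma). \tag{3}$$

**Lemma 1.** *There is a fixed point $X^*=(x^*,y^*)$ in $[3/4,1)^2$. If $p\le1/2$, it satisfies $x^*\ge0.79$, $y^*\ge0.79^{q+1/2}$ and $a(2y^*-1)\le1$.*

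*Proof.* Let $p\le1/2$ and $j(t)=t-f(t)$. Both $j(t)$ and $j(t)/t$ increase on $[1/2,1]$, and $j(1)=1$. Put $\ell=0.79$ and $\ell'=\ell^{q+1/2}$. Since $p(q+1/2)\le1/2$,

$$j(\ell)\le0.143+0.648c\le c\sqrt\ell\le c\ell'^p,\qquad j(\ell')\le(\ell'/\ell)j(\ell)\le c\ell^q.$$

Hence $(x,y)\mapsto(j^{-1}(cy^p),j^{-1}(cx^q))$ maps $[\ell,1]\times[\ell',1]$ into itself, and Brouwer's theorem gives $X^*$. Both coordinates are below 1 because $c<1$. Also $j(y^*)\ge0.79c>j(3/4)$.

For $a\le1.5$, the last claim follows from (3). For $a>1.5$, (3) first gives $x^*\le0.85$. Applied to $y^*$ with $\sigma=\sqrt{0.85}$, it then gives $A(A+2)\le3.2-0.28<3$. ∎

### 2.2. *Main result*

The spectral radius of the Jacobian $DF(X^*)$ is

$$\rho=a(x^*+y^*-1)+\sqrt{a^2(x^*-y^*)^2+c^2pq\,(x^*)^{-p}(y^*)^{-q}}.$$

The largest Lyapunov exponent of an orbit is $\lambda=\limsup n^{-1}\ln\|DF^n(X_0)\|$. A periodic orbit is a *sink* if its multipliers lie inside the unit circle. A 2-cycle is *antiphase* if, at each step, one cell is above and the other below its equilibrium level.

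**Theorem.** *Under (H), $X^*$ is the only fixed point in $Q$, and the following hold.*

1. *Every orbit converges to $X^*$ or to a 2-cycle. Every 2-cycle is an antiphase sink.*
2. *If $\rho<1$, every orbit converges to $X^*$.*
3. *If $\rho>1$, there is exactly one 2-cycle. It attracts every point of $Q$ outside a set of area zero.*
4. *If $\rho\ne1$, then $\lambda<0$ for almost every initial state.*

For $p=1/2$ we have $x^*=y^*$, and $\rho>1$ is equivalent to $a(5x^*-3)>1$. By Lemma 1, this holds throughout $0.6\le c\le0.73$. For $r=3.95$, it holds at $c=0.78$ and fails at $c=0.79$.

## 3. Analysis of the Coupled Maps

### 3.1. *Locking in antiphase*

The mean of $1/t$ between a point of $[0.325,1]$ and a point of $[3/4,1]$ is less than 2. By Jensen's inequality, for $0<s<1$ and two such points,

$$\text{the secant slope of }ct^s\text{ is at most }cs\,2^{1-s}\le c. \tag{4}$$

Call an orbit *alternating* if one cell is at or below its equilibrium level, the other is at or above, and the roles are exchanged at every step.

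**Lemma 2.** *Every orbit converges to $X^*$ or is eventually alternating.*

*Proof.* Take $p\le1/2$, and write $u=x-x^*$, $v=y-y^*$. One step has the form

$$u'=-\alpha u+\beta v,\qquad v'=\gamma u-\delta v. \tag{5}$$

Here $\alpha=a(x+x^*-1)$ and $\delta=a(y+y^*-1)$, while $\beta,\gamma$ are secant slopes of the coupling terms. All four are positive once (2) holds. If $uv\le0$ at any later time, the orbit alternates from then on.

Otherwise $uv>0$ at all late times, and each step is of one of two kinds:

- It reverses both signs. Then $|u'|\le\alpha|u|$ and $|v'|\le\delta|v|$.
- It keeps both signs. Then $\alpha|u|\le\beta|v|$, $|u'|\le\beta|v|$ and $|v'|\le\gamma|u|$.

Suppose $c\ge3/4$, so that $a\le1$. Then $\alpha\le x^*$ and $\delta\le y^*$. Concavity gives $\beta y^*/x^*\le c(y^*)^p/x^*<1$, and likewise for $\gamma$. Both kinds of step thus contract $\max(|u|/x^*,|v|/y^*)$ by a fixed factor.

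Suppose $c\le3/4$. Eventually $x\ge c^2-0.001$, so (4) gives

$$\beta\gamma\le c^2/2<3.9(1-c)(c^2-0.211)\le\alpha.$$

The middle inequality holds at $c=0.6$ and $c=0.75$, and between them by concavity. A sign-keeping step therefore contracts $|v|$ by a fixed factor. A reversing step satisfies $|v'|\le|v|+av^2$ if $v>0$, and $|v'|\le|v|-av^2$ if $v<0$, by Lemma 1.

Let $M_\pm$ be the upper limits of the positive and negative parts of $v$. If $M_+>0$, values near $M_+$ must come from reversing steps. So some $t\in(0,M_-]$ satisfies $M_+\le t-at^2$, and similarly $t\le M_-\le M_++aM_+^2$. The first inequality gives $t>M_+$, while their sum gives $t\le M_+$. Hence $M_+=0$, and then $M_-=0$. Thus $y_n\to y^*$, and (1) yields $x_n\to x^*$. ∎

Applied to a constant orbit, Lemma 2 shows that $X^*$ is the only fixed point. It also shows that every 2-cycle is antiphase.

### 3.2. *A recurrence for the low concentration*

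Consider an alternating orbit, and let $\xi_n$ be the concentration of the cell that is low at time $n$. By symmetry, we may call the cell that is low at time $n-1$ the $x$-cell, with arbitrary $p\in(0,1)$. Write $t=\xi_{n-1}\le x^*$, and let $\eta\in[y^*,1]$ be the other concentration. Then

$$\xi_n=N:=f(\eta)+ct^q,\qquad H:=f(t)+c\eta^p,\qquad \xi_{n+1}=f(H)+cN^p. \tag{6}$$

Here $N\le y^*$ and $H\ge x^*$.

We first improve (2). Put $m=1/2-t$ and $K=0.6^{1+p}2^{-pq}$. If $m\le0$, then $\xi_{n+1}\ge c^{1+p}t^{pq}\ge K$. If $0<m\le0.175$, then $1-H\ge4(1-c)m^2$, so

$$\xi_{n+1}\ge14.8(1-c)^2m^2+c^{1+p}t^{pq}.$$

The $c$-derivative of the right side exceeds $-0.37+0.75$, so we may put $c=0.6$. Using $t^{pq}\ge2^{-pq}(1-2.47pqm)$ and minimizing over $m$, we find that eventually

$$t\ge L_p:=\max\{c^{2.2},\ K-0.65(pqK)^2\}. \tag{7}$$

For fixed $t\in[L_p,x^*]$, the variable $N$ is strictly decreasing in $\eta$. Hence (6) defines a function $\Phi$ with

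$$\xi_{n+1}=\Phi(\xi_{n-1},\xi_n).$$

Extend $\Phi(t,\cdot)$ continuously to the real line, with slope $2cp$ outside its natural interval. Put $Y=\partial_N\Phi/(cp)$ and $d=-\partial_t\Phi$. Differentiating (6) gives

$$Y=N^{-q}+k,\qquad d=2a^2m(2H-1)+c^2pq\,t^{-p}k,\qquad k=\eta^{-q}\frac{2H-1}{2\eta-1}. \tag{8}$$

In the extension, $Y=2$. The formula for $d$ holds there at the relevant endpoint $\eta\in\{y^*,1\}$, with $k$ replaced by $2-N^{-q}\le1$.

**Lemma 3.** *We have $L_p\ge0.352$. There are constants $0<D<1$ and $3/2\le Y_-\le Y_+$ with $D^2Y_+<Y_-$ such that:*

- *$3/2\le Y\le Y_+$ everywhere, and $Y\ge Y_-$ for $t\le0.65$;*
- *$d\le D$ everywhere, and $d\le(3/Y_--1)D$ for $t\ge1/2$.*

*Proof.* Since $N\le1$ and $k\ge2H-1\ge1/2$, we have $Y\ge3/2$. With $\omega=1-\eta\le1/4$, we also have

$$2H-1\le1-2am^2-1.2p\omega,$$

$$k\le\hat k_p(\omega):=(1-\omega)^{-q}\frac{1-1.2p\omega}{1-2\omega}\le\frac83e^{-0.587p}.$$

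The function $\hat k_p$ is at least 1, convex in $\omega$ and decreasing in $p$. So upper bounds for $d$ obtained from $\hat k_p$ hold in the extension too. We repeatedly use

$$pq\,e^{bp}\le\tfrac14e^{b/2+b^2/16}, \tag{9}$$

which follows from $4pq\le e^{-(2p-1)^2}$.

*Case $c\ge0.73$.* Here $t\ge1/2$ and $c^2t^{-p}\le c^{-0.2}\le1.065$, so (9) gives $d\le0.55$. Next, $Y\le(f(\eta)+c/2)^{-1}+\hat k_p$. This bound is convex in $\eta$ and at most 4.67 at both $\eta=3/4$ and $\eta=1$. Take $D=0.55$, $Y_+=4.67$ and $Y_-=3/2$.

*Case $c\le0.73$.* Divide the affinities into the intervals $[p_1,p_2]$ of Table 1. In each row, $L\le L_p$, $\eta_0\le y^*$ and $\zeta\ge pqL^{-p}$. These three columns are obtained as follows.

- The function $K$ decreases on $[0,0.86]$ and always exceeds 0.3557. The product $pqK$ is at most 0.1 and decreases for $p\ge1/2$. This gives $L$.
- Lemma 1, applied to the appropriate cell, gives $\eta_0$.
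- The function $pqL^{-p}$ is log-concave. It is largest at an endpoint of the row, except on $[0.6,0.65]$, where we use (9).

The expression $2a^2m(1-2am^2-1.2p_1\omega)$ increases in $a$ and $m$, and is convex in $a$, for $a\le1.6$ and $0\le m\le0.15$. Putting $\bar a=4(1-c)$, $\bar m=1/2-L$ and $q_1=1-p_1$, we obtain

$$d\le2\bar a^2\bar m(1-2\bar a\bar m^2-1.2p_1\omega)+c^2\zeta\,\hat k_{p_1}(\omega), \tag{10}$$

$$Y\le\big(3.9(1-c)\omega(1-\omega)+cL^{q_1}\big)^{-q_1}+\hat k_{p_1}(\omega). \tag{11}$$

The right sides are separately convex in $c$ and $\omega$. They are therefore largest at one of the four corners $c\in\{0.6,0.73\}$, $\omega\in\{0,1-\eta_0\}$. The columns $D$ and $Y_+$ bound these corner values.

**Table 1.** Constants for $0.6\le c\le0.73$. The columns $L,\eta_0$ are lower bounds, and the last four columns are upper bounds.

| $p$ | $L$ | $\eta_0$ | $\zeta$ | $D$ | $Y_+$ | $D^2Y_+$ |
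|---|---|---|---|---|---|---|
| 0–0.30 | 0.438 | 0.75 | 0.270 | 0.580 | 4.81 | 1.62 |
| 0.30–0.40 | 0.407 | 0.75 | 0.344 | 0.700 | 3.69 | 1.81 |
| 0.40–0.45 | 0.395 | 0.77 | 0.376 | 0.725 | 3.29 | 1.73 |
| 0.45–0.50 | 0.384 | 0.78 | 0.404 | 0.765 | 3.12 | 1.83 |
| 0.50–0.55 | 0.375 | 0.79 | 0.425 | 0.790 | 2.97 | 1.86 |
| 0.55–0.60 | 0.368 | 0.79 | 0.438 | 0.810 | 2.88 | 1.89 |
| 0.60–0.65 | 0.362 | 0.79 | 0.444 | 0.825 | 2.80 | 1.91 |
| 0.65–0.70 | 0.358 | 0.79 | 0.444 | 0.842 | 2.72 | 1.93 |
| 0.70–0.75 | 0.355 | 0.79 | 0.434 | 0.850 | 2.64 | 1.91 |
| 0.75–1 | 0.352 | 0.79 | 0.411 | 0.855 | 2.57 | 1.88 |

For $t\le0.65$ we have $H\ge0.887(1-c)+c\eta$. Thus $2H-1\ge0.909(2\eta-1)$, as one checks at $\eta=3/4$ and $\eta=1$, and so $k\ge0.909$. If also $p\le3/4$, then $N\le0.75(1-c)+c(0.65)^{1/4}\le0.86$, so $N^{-q}\ge1.038$. We may take $Y_-=1.94$ in the first nine rows and $Y_-=1.9$ in the last. In every row, $D^2Y_+<Y_-$.

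Finally, for $t\ge1/2$, (8) and (9) give

$$d\le0.73^2\cdot\tfrac83\,pq\,2^pe^{-0.587p}\le0.375.$$

For $p\le0.3$, the middle expression is at most 0.31. In every row, these bounds are below $(3/Y_--1)D$. ∎

### 3.3. *The Lyapunov function*

**Lemma 4.** *Along every alternating orbit, $X_{n+2}-X_n\to0$, where $X_n=(x_n,y_n)$.*

*Proof.* For each cell, define a continuous function $\Lambda$ on $[L_p,x^*]$ by $\Phi(t,\Lambda(t))=t$, with the parameters of that cell. Let $U_n$ be a fixed primitive of $\Lambda$ for the cell that is low at time $n$, so that $U_{n+2}=U_n$. The sequence

$$V_n=U_{n-1}(\xi_{n-1})+U_n(\xi_n)-\xi_{n-1}\xi_n$$

is bounded. With $s=\xi_{n-1}$, $N=\xi_n$ and $b=\xi_{n+1}=\Phi(s,N)$,

$$V_n-V_{n+1}=\int_s^b(N-\Lambda(t))\,dt. \tag{12}$$

Put $e=|b-s|$, $\varepsilon=\operatorname{sign}(b-s)$ and $t=s+\varepsilon\theta$, where $0\le\theta\le e$. Let $\bar d$ be the mean of $d(\cdot,N)$ between $s$ and $t$. Let $\bar Y$ be the mean of $Y(t,\cdot)$ between $\Lambda(t)$ and $N$. Then

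$$cp\,\varepsilon(N-\Lambda(t))=G/\bar Y,\qquad G:=\varepsilon(\Phi(t,N)-t)=e-\theta-\bar d\theta.$$

We claim that

$$\frac G{\bar Y}\ge\min\left\{\frac{e-(1+D)\theta}{Y_+},\ \frac{e-(1+D)\theta}{Y_-}\right\}. \tag{13}$$

This is immediate from Lemma 3 if $G\ge0$ or $t\le0.65$. Suppose $G<0$ and $t>0.65$. Since $s>0.35$, at most half of the interval between $s$ and $t$ lies below $1/2$. Lemma 3 then gives $\bar d\le3D/(2Y_-)$, whence

$$\frac G{\bar Y}\ge\frac23G\ge\frac{e-\theta-D\theta}{Y_-}.$$

This proves (13). Integrating its positive and negative parts gives

$$V_n-V_{n+1}\ge\frac{(\xi_{n+1}-\xi_{n-1})^2}{2cp(1+D)}\left(\frac1{Y_+}-\frac{D^2}{Y_-}\right). \tag{14}$$

The last factor is positive for both cells, so $\sum(\xi_{n+1}-\xi_{n-1})^2<\infty$. By (6), the high concentration at time $n$ is a uniformly continuous function of $(\xi_n,\xi_{n+1})$, depending only on the parity of $n$. The lemma follows. ∎

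### 3.4. *Stability of the cycles*

**Lemma 5.** *Every 2-cycle is a sink.*

*Proof.* Write the cycle as $(l_x,h_y)\leftrightarrow(h_x,l_y)$, with $l_x<x^*<h_x$ and $l_y<y^*<h_y$. Put

$$A=a(l_x+h_x-1),\quad B=a(l_y+h_y-1),\quad u=a(h_x-l_x),\quad v=a(h_y-l_y).$$

Let $g_x(t)=ct^q$ and $g_y(t)=ct^p$, with secant slopes $\bar g_x,\bar g_y$ over $[l_x,h_x]$ and $[l_y,h_y]$. Subtracting the cycle equations gives

$$(1-A)u=\bar g_yv,\qquad(1-B)v=\bar g_xu. \tag{15}$$

Thus $0<A,B<1$. Since $cl_x^q\le l_y$ and $cl_y^p\le l_x$,

$$\kappa:=(1-A)(1-B)=\bar g_x\bar g_y\le g_x'(l_x)g_y'(l_y)\le pq\le1/4.$$

Hence $\max(A,B)\ge1/2$. By concavity of $f$, (3) applies with $\sigma=1$ to each midpoint $(l+h)/2$. It follows that

$$a\ge5/8,\qquad A,B\le0.8a. \tag{16}$$

The monodromy matrix of the cycle is

$$P=\begin{pmatrix}-A-u&g_y'(l_y)\\ g_x'(h_x)&v-B\end{pmatrix}\begin{pmatrix}u-A&g_y'(h_y)\\ g_x'(l_x)&-B-v\end{pmatrix}.$$

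The main step is to prove $\det(I-P)>0$.

*An exact formula.* Put $\tau_i=\frac12\ln(h_i/l_i)$ for $i=x,y$. By Lemma 3, $\tau_i\le0.5221$. Put $\alpha=p\tau_x$ and $\beta=q\tau_y$. The derivatives of $g_x$ at $l_x$ and $h_x$ are $\bar g_xw_xe^{\alpha}$ and $\bar g_xw_xe^{-\alpha}$, where

$$w_x=\frac{q\sinh\tau_x}{\sinh q\tau_x},\qquad1\le w_x\le e^{(1-q^2)\tau_x^2/6}.$$

The upper bound follows from $(\ln(\sinh\tau/\tau))'\le\tau/3$. The same formulas hold for $g_y$ with $p$ and $q$ exchanged. Define

$$W=w_xw_y,\qquad E=W\cosh\alpha\cosh\beta,$$

$$\Theta=E\tanh\alpha\tanh\beta,\qquad R=E(\tanh\beta-\tanh\alpha).$$

Expanding $1-\operatorname{tr}P+\det P$ and using $(1-A^2)(1-B^2)+\kappa^2=2\kappa(1+AB)$, we get

$$\begin{aligned}\det(I-P)={}&u^2(1-B^2)+v^2(1-A^2)+u^2v^2+\kappa^2(W^2-1)+2\kappa uv(E-\Theta)\\&-2\kappa\big[(1+AB)(E-1)+(1-AB)\Theta+(Av-Bu)R\big].\end{aligned}\tag{17}$$

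*Estimates.* Put $\mu=1/(3a^2c^{2.2})$. Since $l_ih_i\ge\frac34c^{2.2}$, we have $\tau_x^2\le\sinh^2\tau_x\le\mu u^2$, and similarly for $y$. Also $\ln E\le\frac23(p\tau_x^2+q\tau_y^2)$, so $E\le1.2$. On $[0,0.5221]$ one has $e^{2\tau^2/3}-1\le0.67\sinh^2\tau$. Together with convexity of the exponential, this gives

$$E-1\le0.67\mu(pu^2+qv^2),\qquad\Theta\le1.2pq\mu uv,$$

$$(Av-Bu)R\le1.2\sqrt\mu\,(Aqv^2+Bpu^2).$$

Moreover $E-\Theta=W\cosh(\alpha-\beta)\ge1$. Set $Z_A=1.34(1+AB)\mu+2.4A\sqrt\mu$, and define $Z_B$ symmetrically. Then

$$\frac{\det(I-P)}\kappa\ge v^2\Big(\frac{1+A}{1-B}-qZ_A\Big)+u^2\Big(\frac{1+B}{1-A}-pZ_B\Big)+(2-2.4pq\mu)uv. \tag{18}$$

We claim that $\mu\le1.26$ and $cZ_A^2<8(1+A)$. We have $c\ge1-a/3.9$, and $a^2(1-a/3.9)^{2.2}$ increases on $(0,1.6]$. So (16) gives $\mu\le1.26$. For fixed $B$, the expression $cZ_A^2-8(1+A)$ is convex in $A$ and negative at $A=0$. It remains to check an upper endpoint for $A$.

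- If $a\le0.9$, then $a^2\mu\le0.594$ and $c\le0.844$. At $A=0.8a\ge1/2$, with $B\le0.8a$, we get $Z_A\le3.68$. Hence $cZ_A^2<11.5<8(1+A)$.
- If $a\ge0.9$, then $\mu\le0.733$ and $c\le0.775$. At $A=1$ we get $Z_A\le4.03$. Hence $cZ_A^2<12.6<16$.

This proves the claim. By (4) and (15), $1/(1-B)\ge v/(cu)$. The first term on the right of (18) is therefore at least

$$uv\left[\frac{1+A}c\Big(\frac vu\Big)^2-qZ_A\frac vu\right]\ge-\frac{q^2cZ_A^2}{4(1+A)}uv>-2q^2uv.$$

In the same way, the second term exceeds $-2p^2uv$. Consequently

$$\det(I-P)>\kappa pq(4-2.4\mu)uv>0.$$

*The multipliers.* In the coordinates $(\xi_{n-1},\xi_n)$, the matrix $P$ is similar to the product of the two matrices $\begin{pmatrix}0&1\\-d_i&T_i\end{pmatrix}$. Here $T_i=\partial_N\Phi>0$ and $d_i$ are given by (8) on the cycle. Lemma 3 gives $d_i<1$. Formula (8) gives $d_x\ge u^2-A^2>-1$, and likewise $d_y>-1$. Hence

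$$|\det P|=|d_xd_y|<1,\qquad\det(I+P)=(1-d_x)(1-d_y)+T_xT_y>0.$$

Together with $\det(I-P)>0$, these are the Schur–Cohn conditions for both multipliers to lie inside the unit circle. ∎

### 3.5. *Attractors and the Lyapunov exponent*

*Proof of the Theorem.* By Lemmas 2 and 4, every limit point of an orbit is $X^*$ or belongs to a 2-cycle. An orbit accumulating on a 2-cycle converges to it, by Lemma 5. Otherwise it converges to $X^*$. This proves part 1.

If $\rho<1$, then $X^*$ is also a sink. The connected set $Q$ is then a union of disjoint open basins, so there is only one basin. This proves part 2.

Let $\rho>1$, and consider the connected set

$$C=\{(x,y)\in Q_0:x\le x^*,\ y\ge y^*\}\setminus\{X^*\}.$$

Every orbit starting in $C$ alternates. By (5), its vector of absolute deviations from $X^*$ is multiplied at each step by a positive matrix. Near $X^*$, these matrices are close to a positive matrix of spectral radius $\rho$. The scalar product of the deviation with a left Perron vector therefore grows geometrically while the orbit stays near $X^*$. So no orbit from $C$ converges to $X^*$.

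Thus $C$ is covered by the disjoint open basins of the 2-cycles. Every 2-cycle meets $C$, so there is exactly one.

The same growth argument applies to the difference of two orbits near $X^*$. Two distinct points whose orbits stay in a small neighbourhood of $X^*$ must therefore satisfy $(x-x')(y-y')>0$. All such points lie on an increasing graph, which has area zero. The function $\det DF$ is analytic on $(0,1)^2$ and not identically zero, so preimages of null sets are null. The basin of $X^*$ thus has area zero, which proves part 3.

Finally, an orbit converging to a sink has $\lambda<0$. This gives part 4. ∎

On the 2-cycle, $x_n-y_n$ alternates between the distinct values $l_x-h_y$ and $h_x-l_y$. In part 3, therefore, almost every orbit has a negative exponent although $x_n-y_n$ does not tend to zero. This is so even for identical cells.

### 3.6. *Weaker coupling*

**Proposition.** *Let $(r,c)=(4,0.5)$ or $(r,c)=(3.95,0.45)$. For all sufficiently small $p>0$, the map $F$ has a sink of period four.*

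*Proof.* At $p=0$, the variables $z=a(x-1/2)$ and $w=a(y-1/2)$ satisfy

$$z'=b-z^2,\qquad w'=b-ac/2+cz-w^2,\qquad b=a^2/4-a/2+ac.$$

In the two cases, $b=1$ and $b=1.0713\ldots$. The $z$-map has a 2-cycle with multiplier $4(1-b)\in(-1,1)$. Let $S$ be the two-step map of $w$ over this cycle.

In the first case, $S(w)=\frac12-(1-w^2)^2$. It sends $[-0.1,0]$ into $[-0.5,-0.48]$. Its second iterate sends $[-0.1,0]$ into $[-0.093,-0.062]$, with derivative of modulus at most $0.4\cdot1.54<1$.

In the second case, $S(w)=b_--(b_+-w^2)^2$, with $b_-=0.55242\ldots$ and $b_+=1.06258\ldots$. It sends $[0,0.03]$ into $[-0.58,-0.57]$. Its second iterate sends $[0,0.03]$ into $[0.016,0.020]$, with derivative of modulus below $0.13\cdot1.7<1$.

In both cases the Jacobian is triangular, so $F$ has a sink of period four. The map is smooth in $(x,y,p)$ near this orbit, and the sink persists for small $p>0$. ∎

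## 4. Conclusions

For $c\ge0.6$ and $3.9\le r\le4$, the numerical observation of Balaž and Mihailović is now a theorem for every affinity and almost every initial state, apart from the borderline $\rho=1$. Convergence to period one or two holds for every orbit, including on that borderline. When the equilibrium is linearly unstable, the observed regularity is locking to a unique antiphase cycle.

The result does not cover the whole interval $c>0.4$ reported numerically, and the sign of the Lyapunov exponent for $0.4<c<0.6$ remains open. By the Proposition, the description by orbits of period one or two fails in part of that interval. The least coupling above which it holds for all the stated $r$ and $p$ lies between 0.5 and 0.6.
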